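\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\HFK}{\widehat{\mathit{HFK}}}
\newcommand{\SFH}{\mathit{SFH}}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Positive knots, band sums and ribbon concordance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that the top term of the knot Floer homology of a knot $K$ lies in Maslov gradings of one parity, as it does when $K$ is fibered, alternating or positive. We prove that every knot strictly below $K$ in the ribbon concordance order has smaller genus. In particular, all positive knots are ribbon concordance minimal, as conjectured by Boninger--Greene and Tagami. It also follows that if such a knot $K$ has equal genus and slice genus, and is a band sum of any number of knots, then it is their connected sum. This extends a theorem of Baker and Motegi on tight fibered knots.
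\end{abstract}

\maketitle

\section{Introduction}

Let $K_1\sqcup\dots\sqcup K_n$ be a link in $S^3$ whose components lie in disjoint balls. A knot $K$ obtained by joining the components with $n-1$ disjoint bands is a \textit{band sum} of $K_1,\dots,K_n$. For oriented knots $J$ and $K$, we write $J\le K$ if there is a \textit{ribbon concordance} from $J$ to $K$, that is, a smooth concordance made of births and saddles only. This is a partial order \cite{Agol}, and $K$ is \textit{minimal} if $J\le K$ implies $J=K$. Miyazaki \cite{M1} showed that a band sum satisfies $K_1\#\cdots\#K_n\le K$.

Baker and Motegi \cite[Theorem~1.1]{BM} proved that a band sum of two knots can be a tight fibered knot only if it is a connected sum. Their theorem has been extended in two directions. Among fibered knots, Miyazaki \cite{M2} treated any number of summands, and tight fibered knots are now known to be minimal \cite{Baker,AT}. Beyond fibered knots, the conclusion of Baker and Motegi was obtained for special alternating knots by Boninger and Greene \cite{BG}, and for positive knots by Boninger \cite{Bon}.

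Boninger--Greene \cite[Conjecture~1.6]{BG} and Tagami \cite{Tagami} proposed that all positive knots are minimal; see also \cite[Question~5]{AT}. This was proved for two-bridge knots in \cite{Tagami}, and in \cite{Bon} when the leading coefficient of the Alexander polynomial is a prime power. These minimality results rest on a lemma of Gordon \cite[Lemma~3.4]{Gordon}, which needs the commutator subgroup of the knot group to be transfinitely nilpotent.

We call a knot $K$ of genus $g$ \textit{unmixed} if $\HFK(K,g)$, with $\Z/2$ coefficients, is supported in Maslov gradings of one parity. Equivalently, its dimension is the absolute value of the coefficient of $t^g$ in the symmetrized Alexander polynomial $\Delta_K$. Fibered knots are unmixed, since this dimension is then one. So are Floer thin knots, which include alternating and quasi-alternating knots \cite{OSalt,MO}. So are pseudo-alternating knots, which include homogeneous knots and hence positive knots; see \cite[Corollary~1.6]{CHS} and \cite[Sections~2 and 4]{Bon}.

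Our main result needs no hypothesis on the knot group.

\begin{theorem}\label{thm:main}
Let $K$ be an unmixed knot. If $J\le K$ and $g(J)=g(K)$, then $J=K$.
\end{theorem}

Write $g_4$ for the smooth slice genus.

\begin{corollary}\label{cor:minimal}
An unmixed knot $K$ with $g(K)=g_4(K)$ is minimal. In particular, every positive knot is minimal.
\end{corollary}

Tight fibered knots are unmixed and have $g=g_4$, so the next statement contains the theorem of Baker and Motegi.

\begin{corollary}\label{cor:band}
Let an unmixed knot $K$ be a band sum of $K_1,\dots,K_n$. If $g(K)=g_4(K)$, or more generally if $g(K)=\sum g(K_i)$, then $K=K_1\#\cdots\#K_n$. If moreover $n=2$, then some splitting sphere meets the band in a single arc.
\end{corollary}

For fibered $K$ this is due to Kobayashi \cite{Kob} and Miyazaki \cite{M2}. The case $n=2$ can also be deduced from work of Wang \cite{Wang}.

Gordon \cite[Question~6.2]{Gordon} asked whether every descending chain of knots stabilizes. We obtain an affirmative answer, with a bound, for chains starting at a Floer thin knot.

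\begin{corollary}\label{cor:thin}
\begin{enumerate}
\item If $K$ is Floer thin, for instance alternating, then every chain $J_n<\dots<J_1<K$ has $n\le g(K)-g_4(K)$.
\item If $K$ is unmixed and $\Delta_K$ has no factor $f(t)f(t^{-1})$ with $f$ a non-unit of $\Z[t^{\pm1}]$, then $K$ is minimal.
\end{enumerate}
\end{corollary}

The proof carries out Gordon's strategy one step further down the derived series. Section~\ref{sec:proofs} reduces the theorem to two propositions, which are proved in Sections~\ref{sec:surfaces} and \ref{sec:cover}. The main new step compares the torsions of Seifert surface complements of $J$ and $K$ by an averaging argument. Sections~\ref{sec:examples} and \ref{sec:questions} discuss the hypotheses and what remains open.

\section{Proofs of Theorem~\ref{thm:main} and its corollaries}\label{sec:proofs}

Fix a ribbon concordance from $J$ to $K$. Let $X^J$, $X^K$ and $W$ be the exteriors of the knots and of the concordance, with fundamental groups $G^J$, $G^K$ and $G$. A subscript $\infty$ denotes the infinite cyclic cover, whose deck group is generated by $t$. We use the following facts.
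\begin{itemize}
\item The manifold $W$ is obtained from $X^J\times[0,1]$ by attaching equally many $1$-- and $2$--handles, and dually from $X^K\times[0,1]$ by attaching $2$-- and $3$--handles. The map $G^J\to G$ is injective and $G^K\to G$ is surjective \cite[Lemma~3.1]{Gordon}.
\item There is a bigraded injection $\HFK(J)\to\HFK(K)$ \cite{Zemke}. Since the top non-zero Alexander grading is the genus \cite{OSgenus}, we have $g(J)\le g(K)$.
\end{itemize}

Suppose a compact pair $(N,B)$ is given, up to simple homotopy, by attaching equally many $1$-- and $2$--cells to $B$. This holds when $N$ is a connected $3$--manifold and $B\subset\partial N$ is a connected proper subsurface with $\chi(B)=\chi(N)$. Given a homomorphism from $H_1(N)$ to a torsion-free abelian group $A$, let $\tau(N,B)\in\Z[A]$ be the determinant of the relative boundary map over $\Z[A]$. It is defined up to multiplication by $\pm A$, and $\doteq$ means equality up to this ambiguity. When non-zero, it is the Reidemeister torsion over the field of fractions; see \cite{Turaev}. A bar denotes the involution of $\C[A]$ that inverts group elements and conjugates scalars.

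The next lemma is a standard form of duality; compare \cite{Gilmer}.

\begin{lemma}\label{lem:duality}
Let $(N,B)$ be a $3$--manifold pair as above. Let $V$ be a cobordism rel boundary from $N$ to $N'$ made of equally many $1$-- and $2$--handles, with a homomorphism $H_1(V)\to A$. If $\tau(N,B)$ and $f=\tau(V,N)$ are non-zero, then $\tau(N',B)\doteq\tau(N,B)f\bar f$.
\end{lemma}

\begin{proof}
The complex of $(V,N')$ is the conjugate transpose of that of $(V,N)$, placed in degrees $2$ and $3$. Its torsion is therefore $\bar f^{-1}$. By multiplicativity, the torsion of $(V,B)$ equals both $f\,\tau(N,B)$ and $\bar f^{-1}\tau(N',B)$.
\end{proof}

Taking $V=W$ and $B$ a meridional annulus gives
\begin{equation}\label{eq:alex}
\Delta_K(t)\doteq\Delta_J(t)f(t)f(t^{-1}),\qquad f=\tau(W,X^J),\quad f(1)=\pm1 .
\end{equation}
The following observation is essentially that of \cite{BG} and \cite[Section~4]{Bon}.

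\begin{lemma}\label{lem:alex}
Under the hypotheses of Theorem~\ref{thm:main}, the knot $J$ is unmixed, $\Delta_J=\Delta_K$, and the inclusions of $X^J_\infty$ and $X^K_\infty$ into $W_\infty$ induce isomorphisms on integral homology.
\end{lemma}

\begin{proof}
Let $g$ be the common genus. The injection $\HFK(J,g)\to\HFK(K,g)$ shows that $J$ is unmixed. Both Alexander polynomials thus have breadth $2g$, so $f$ in \eqref{eq:alex} is a unit. Hence the boundary matrices of $(W,X^J)$ and $(W,X^K)$ are invertible over $\Z[t^{\pm1}]$.
\end{proof}

In particular, the three groups $G^J$, $G^K$ and $G$ then have the same maximal metabelian quotient $\Gamma=G/G''$. Let $\widetilde X^J,\widetilde X^K\subset\widetilde W$ be the covers corresponding to the second commutator subgroups.

\begin{proposition}\label{prop:free}
Let $K$ be a non-trivial unmixed knot. Then $H_2(\widetilde X^K;\Q)=0$, and $(G^K)''$ is a union of free subgroups $P_n$ for which $H_1(P_n;\Q)\to H_1((G^K)'';\Q)$ is injective.
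\end{proposition}

\begin{proposition}\label{prop:acyclic}
Under the hypotheses of Theorem~\ref{thm:main}, with $K$ non-trivial, $H_*(\widetilde W,\widetilde X^K;\Q)=0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that the genus is positive. By the two propositions, $H_2(\widetilde W;\Q)=0$, and so $H_2(G'';\Q)=0$. They also show that a free basis of $P_n$ maps to a linearly independent set in $H_1(G'';\Q)$.

Stallings \cite[Theorem~7.4]{Stallings} proved that, in a group with vanishing second rational homology, elements that are independent in first rational homology freely generate a free subgroup. Thus each $P_n$ injects into $G$, and hence so does $(G^K)''$. The kernel of $G^K\to G$ lies in $(G^K)''$ by Lemma~\ref{lem:alex}. Therefore $G^K\to G$ is an isomorphism.

We finish as in \cite{Gordon}. The injection $G^J\to G\cong G^K$ preserves meridian and longitude. It is induced by a map $X^J\to X^K$ that is a homeomorphism on the boundary. By Waldhausen \cite[Theorem~6.1]{Wald}, a $\pi_1$--injective map of this kind between non-trivial knot exteriors is homotopic rel boundary to a covering. This covering has one sheet and preserves meridian and longitude, so $J=K$.
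\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:minimal}]
If $J\le K$, then $g_4(K)=g_4(J)\le g(J)\le g(K)=g_4(K)$, and Theorem~\ref{thm:main} applies. Positive knots are unmixed, and they satisfy $g=g_4$ by Rudolph \cite{R1,R2}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:band}]
Apply Theorem~\ref{thm:main} or Corollary~\ref{cor:minimal} to $K_1\#\cdots\#K_n\le K$. A band sum of two knots is isotopic to their connected sum only if a splitting sphere meets the band in a single arc \cite{M3,Wang}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:thin}]
(1) Each $J_i$ is thin by \cite{Zemke}, so the genus drops at every step. Also $g(J_n)\ge g_4(K)$.

(2) If $J<K$, then $g(J)<g(K)$, so $\Delta_J$ has smaller breadth than $\Delta_K$. Thus $f$ in \eqref{eq:alex} is not a unit.
\end{proof}

\section{Seifert surfaces of unmixed knots}\label{sec:surfaces}

In this section we fix one unmixed knot of genus $g>0$, with exterior $X$, and omit superscripts. Let $a>0$ be the absolute value of the leading coefficient of its Alexander polynomial. Put $\Lambda=H_1(X_\infty)$. This group is torsion-free, since it has a square presentation matrix over $\Z[t^{\pm1}]$ whose determinant is non-zero modulo every prime. We write $\Lambda$ multiplicatively, and denote by $\sigma$ the automorphism of $\C[\Lambda]$ induced by $t$.

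Let $F_k=t^kF_0$ be the lifts to $X_\infty$ of a minimal genus Seifert surface. For an interval $I=[k,l]$ with integer ends, let $M_I$ be the part of $X_\infty$ between $F_k$ and $F_l$. Let $\Lambda_I$ be the image of $H_1(M_I)$ in $\Lambda$, and put $|I|=l-k$. We abbreviate $M=M_{[0,1]}$ and $\Lambda_k=\Lambda_{[k,k]}$.

The Seifert matrix has determinant $\pm a$, so $H_1(F_0)$ and $H_1(F_1)$ both inject into $H_1(M)$ with index $a$. By Mayer--Vietoris and induction, $H_2(M_I)=0$, the map $H_1(M_I)\to\Lambda_I$ is an isomorphism, and
\begin{equation}\label{eq:lattice}
\Lambda_{[j,k]}\cap\Lambda_{[k,l]}=\Lambda_k,\qquad \Lambda_{[j,k]}\Lambda_{[k,l]}=\Lambda_{[j,l]}\qquad(j\le k\le l).
\end{equation}

\subsection{Torsion and the proof of Proposition~\ref{prop:free}}

For $k<l$ we regard $M_{[k,l]}$ as a sutured manifold with $R_-=F_k$ and $R_+=F_l$. It is taut, since it decomposes into copies of the taut manifold $M$ \cite[Lemma~3.5]{Gabai}. We need three facts about sutured Floer homology.
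\begin{enumerate}
\item[(S1)] The group $\SFH(M)$ is isomorphic to the top term of knot Floer homology, and rank is multiplicative under horizontal decomposition \cite[Theorem~1.5 and Proposition~8.6]{J1}.
\item[(S2)] The Euler characteristics of the $\mathrm{Spin}^c$ summands of $\SFH(M_{[k,l]})$ are, up to sign, the coefficients of $\tau(M_{[k,l]},F_k)\in\Z[\Lambda_{[k,l]}]$ \cite{FJR}.
\item[(S3)] Let $N$ be a connected taut balanced sutured manifold with $H_2(N)=0$ that is not a product. Suppose the summand at some vertex of its sutured Floer polytope has rank at most one. Then $N-(R_-\cup R_+)$ fibers over the circle with non-compact fibers.
\end{enumerate}
Fact (S3) combines two results. By Juh\'asz \cite{J2}, the summand at a vertex is the homology of a taut sutured manifold with $H_2=0$. When its rank is less than two, that manifold is a product and the summand is $\Z$. By Altman \cite{Altman} (see also \cite{AFJ}), a vertex carrying $\Z$ gives a taut depth one foliation whose only compact leaves are the components of $R_\pm$. The remaining leaves are the fibers.

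The argument for the next lemma is that of Friedl, Juh\'asz and Rasmussen for sutured L-spaces \cite{FJR}.

\begin{lemma}\label{lem:tile}
We have $\tau(M,F_0)\doteq\sum_{s\in S}s$, where $S\subset\Lambda_{[0,1]}$ is a set of coset representatives both for $\Lambda_0$ and for $\Lambda_1$. Moreover $\SFH(M)$ has rank $a$.
\end{lemma}

\begin{proof}
The coefficients of $\tau(M,F_0)$ sum to $\pm|H_1(M,F_0)|=\pm a$. By (S2), their absolute values sum to at most the rank of $\SFH(M)$. This rank is at most $a$ by (S1), as the knot is unmixed. So the rank is $a$, and we may take all coefficients to be non-negative.

Let $\xi$ be a non-trivial character of $\Lambda_{[0,1]}/\Lambda_0$. Then $H_0(F_0;\C_\xi)=\C$ and $H_0(M;\C_\xi)=0$. Hence $H_1(M,F_0;\C_\xi)\neq0$, and $\tau(M,F_0)$ vanishes at $\xi$. By Fourier inversion, the coefficients in each coset of $\Lambda_0$ sum to one. This proves the claim for $\Lambda_0$.

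Turning a handle decomposition upside down gives $\tau(M,F_1)\doteq\overline{\tau(M,F_0)}$, so the same argument applies to $\Lambda_1$.
\end{proof}

For $I=[k,l]$ define
\[
\tau_I=\prod_{j=k}^{l-1}\sigma^j\Big(\sum_{s\in S}s\Big),\qquad D_I=a^{-|I|}\,\tau_I\bar\tau_I .
\]
Thus $\tau(M_I,F_k)\doteq\tau_I$ and $\tau(M_I,F_l)\doteq\bar\tau_I$. For $\varphi\in\C[\Lambda]$ and a subgroup $A\subset\Lambda$, let $\varphi|A$ be the sum of the terms of $\varphi$ lying in $A$. This operation is $\C[A]$--linear. Lemma~\ref{lem:tile} gives $D_{[0,1]}|\Lambda_0=D_{[0,1]}|\Lambda_1=1$. By \eqref{eq:lattice},
\begin{equation}\label{eq:step}
D_{[l,l+1]}|\Lambda_{[k,l]}=D_{[k-1,k]}|\Lambda_{[k,l]}=1 ,
\end{equation}
and by induction
\begin{equation}\label{eq:consistent}
D_{I'}|\Lambda_I=D_I\qquad\text{whenever } I\subset I'.
\end{equation}
In particular, every $D_I$ has constant term $1$.

\begin{proof}[Proof of Proposition~\ref{prop:free}]
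Let $I=[-n,n]$ with $n\ge1$. The coefficients of $\tau_I$ are non-negative integers with sum $a^{|I|}$. Their squares have the same sum, because $D_I$ has constant term $1$. So exactly $a^{|I|}$ coefficients are non-zero. Since $\SFH(M_I)$ has rank $a^{|I|}$ by (S1), fact (S2) shows that every $\mathrm{Spin}^c$ summand has rank at most one.

Let $P_n$ be the commutator subgroup of $\pi_1(M_I)$. If $M_I$ is a product, then $P_n$ is free. Otherwise (S3) places $P_n$ in the fundamental group of a non-compact surface, and again it is free. The $F_k$ are incompressible, so the $P_n$ are subgroups of $\pi_1(X_\infty)$, and their union is its commutator subgroup.

The boundary matrices of $(M,F_0)$ and $(M,F_1)$ are injective over $\Q[\Lambda]$. Adding one copy of $M$ at a time shows that $H_2(X_\infty,M_I;\Q[\Lambda])=0$ for every interval $I$. The case $I=[0,0]$ gives $H_2(\widetilde X;\Q)=0$. For $I=[-n,n]$, each component of the preimage of $M_I$ in $\widetilde X$ is the universal abelian cover of $M_I$. Hence $H_1(P_n;\Q)$ injects into $H_1(\widetilde X;\Q)$.
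\end{proof}

\subsection{Characters and averages}

\begin{lemma}\label{lem:extend}
Every homomorphism $\Lambda_I\to\C^\times$ has an extension $\xi\colon\Lambda\to\C^\times$ such that $D_{[j,j+1]}(\xi)\neq0$ whenever $[j,j+1]\not\subset I$.
\end{lemma}

\begin{proof}
A homomorphism on $\Lambda_{[k,l]}$ has $a$ extensions to $\Lambda_{[k,l+1]}$. By \eqref{eq:step}, the average of $D_{[l,l+1]}$ over them is $1$, so it is non-zero at one of them. The same holds on the left, and we extend alternately in the two directions.
\end{proof}

Regard elements of $\C[\Lambda]$ as functions on the compact group $T=\operatorname{Hom}(\Lambda,S^1)$. Integrals are taken with respect to Haar probability measure, so $\int\varphi$ is the constant term of $\varphi$. A non-zero $\varphi$ is pulled back from a trigonometric polynomial on a torus, so its zero set has measure zero. Define
\[
\mu(\varphi)=\int\varphi D_I\qquad\text{for }\varphi\in\C[\Lambda_I].
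\]
By \eqref{eq:consistent}, this is a well-defined $\sigma$--invariant functional on $\C[\Lambda]$; it is a Riesz product. It gives an inner product $\langle\varphi,\psi\rangle=\mu(\varphi\bar\psi)$, with norm $\|\cdot\|$. Put $A_N\varphi=\frac1N\sum_{j=0}^{N-1}\sigma^j\varphi$.

\begin{lemma}\label{lem:average}
For each $\varphi\in\C[\Lambda]$ there is $\varphi^*\in\C[\Lambda]$ such that $\int\varphi^*=\mu(\varphi)$ and $\|A_N\varphi-\varphi^*\|\to0$.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the Hilbert space completion of $\C[\Lambda]$, on which $\sigma$ is unitary. By the mean ergodic theorem, $A_N\varphi$ converges to the projection $\varphi^*$ of $\varphi$ to the subspace of invariant vectors. We determine this subspace.

The elements of $\Lambda_0$ are orthonormal. Let $\Pi$ be the projection to their closed span. For $\psi\in\C[\Lambda_I]$ with $0\in I$, we have $\Pi\psi=(\psi D_I)|\Lambda_0\in\C[\Lambda_0]$. If $\psi\in\C[\Lambda_{[k,0]}]$ and $\psi'\in\C[\Lambda_{[0,l]}]$, then \eqref{eq:lattice} gives
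\[
\langle\psi,\psi'\rangle=\int(\psi D_{[k,0]})\,\overline{(\psi'D_{[0,l]})}=\langle\Pi\psi,\Pi\psi'\rangle .
\]
An invariant vector $\eta$ is a limit of elements of either kind, since approximations to it may be shifted by any power of $\sigma$. Thus $\|\eta\|=\|\Pi\eta\|$, and $\eta=\sum_{x\in\Lambda_0}c_x\,x$ with $\sum|c_x|^2<\infty$.

The series $\sum c_x\,x$ and $\sum c_x\,\sigma(x)$ both converge in $L^2(T)$. Their terms lie in $\C[\Lambda_{[0,1]}]$ and their limits in $\mathcal H$ agree. So their difference $h\in L^2(T)$ satisfies $\int|h|^2D_{[0,1]}=0$, which forces $h=0$. Hence $c$, extended by zero to $\Lambda$, is $\sigma$--invariant. Being square summable, it is supported on finite orbits.

The sums over the finite $\sigma$--orbits contained in $\Lambda_0$ therefore form an orthogonal basis of the invariant subspace. As $\Pi\varphi\in\C[\Lambda_0]$, all but finitely many of them are orthogonal to $\varphi$. Thus $\varphi^*\in\C[\Lambda_0]$, and $\int\varphi^*=\langle\varphi^*,1\rangle=\langle\varphi,1\rangle=\mu(\varphi)$.
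\end{proof}

\section{The metabelian cover of the concordance}\label{sec:cover}

Assume the hypotheses of Proposition~\ref{prop:acyclic}. By Lemma~\ref{lem:alex}, Section~\ref{sec:surfaces} applies to both knots, with the same $g$, the same $a$ and the same $\Lambda=H_1(W_\infty)$. We distinguish the other objects by superscripts $J$ and $K$. No relation between the two Seifert surfaces is assumed.

\subsection{Truncating the concordance}

We first normalize the handle decomposition of $(W,X^J)$. Let $Y$ be the level between the $1$--handles $h_j$ and the $2$--handles, and let $\ell_j\subset Y$ be the attaching circles of the latter. Place both feet of $h_j$ in a small ball $B_j$, these balls being disjoint from each other and from the Seifert surface. Let $\gamma_j\subset Y$ be a circle that runs once over $h_j$ and otherwise lies in $B_j$. Since $G^J\to\Gamma$ is onto, we can make $\gamma_j$ trivial in $\Gamma$ by dragging one foot of $h_j$ around a loop in $X^J$.

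The boundary matrix is invertible over $\Z[t^{\pm1}]$, and the Whitehead group of $\Z$ vanishes. After adding cancelling pairs in further small balls and sliding $2$--handles, we may therefore assume that this matrix is the identity. Finally, make the $\gamma_j$ disjoint from the $\ell_j$ and give them any framing.

Denote the lifts to $W_\infty$ by $h_{j,k}$, $\gamma_{j,k}$ and $\ell_{j,k}$. Here $t$ raises the \textit{level} $k$ by one, and $h_{j,k}$ is attached to $M^J_{[k,k+1]}$. The complex of $(W_\infty,X^J_\infty)$ over $\Z[\Lambda]$ is a map
\[
\partial\colon C_2\to C_1
\]
of free modules with bases indexed by the pairs $(j,k)$. Augmentation takes its matrix to the identity. We choose the bases equivariantly under a lift of $t$ to $\widetilde W$, so that raising both levels by one applies $\sigma$ to a matrix entry.

\begin{lemma}\label{lem:truncate}
There are integers $c,d>0$ and elements $u,u'\in\Z[\Lambda]$ such that, for all large $n$,
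\[
\sigma^{-n}(u)\,\tau^K_{[-n+d,\,n-d]}\,\sigma^n(u')\doteq\tau^J_{[-n-c,\,n+c]}\,f_n\bar f_n
\]
for some $f_n\in\Z[\Lambda]$ of augmentation $\pm1$.
\end{lemma}

\begin{proof}
The surfaces $F^J_k$ persist in $Y_\infty$. Choose $c$ so that all $\ell_{j,0}$ lie strictly between $F^J_{-c}$ and $F^J_c$. For a set $E$ of integers, let $X(E)$ be the result of surgery on $Y_\infty$ along the $\ell_{j,k}$ with $k\in E$ and the $\gamma_{j,k}$ with $k\notin E$. All these circles are trivial in $\Lambda$, so the coefficient system extends over the surgeries and their traces.

We have $X(\Z)=X^K_\infty$, and $X(E)$ differs from it only in solid tori whose levels are not in $E$. The compact set $M^K_{[0,1]}$ meets only finitely many of these solid tori. So we can choose $d$ such that $M^K_{[k,k+1]}$ meets only solid tori with levels in $[k-d,k+d]$, and outside them lies between $F^J_{k-d}$ and $F^J_{k+d}$. Then $M^K_{[k,k+1]}$ is a submanifold of $X(E)$ whenever $E$ contains those levels.

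For $E=[0,\infty)$, the part of $X(E)$ above $F^J_{-c}$ contains $M^K_{[d,\infty)}$ and agrees with it outside a compact set. This part is therefore $L\cup M^K_{[d,\infty)}$, where $L$ is a compact connected cobordism from $F^J_{-c}$ to $F^K_d$. In the same way, $E=(-\infty,0]$ gives a compact connected cobordism $L'$ from $F^K_{-d}$ to $F^J_c$. For large $n$, the part of $X([-n,n])$ between $F^J_{-n-c}$ and $F^J_{n+c}$ is thus
\[
N_n=t^{-n}L\ \cup\ M^K_{[-n+d,\,n-d]}\ \cup\ t^nL' .
\]
With $u=\tau(L,F^J_{-c})$ and $u'=\tau(L',F^K_{-d})$, the left side of the asserted formula is $\tau(N_n,F^J_{-n-c})$.

There is a cobordism $V_n$ from $M^J_{[-n-c,n+c]}$ to $N_n$. Its $1$--handles are the $h_{j,k}$ with $-n-c\le k<n+c$. For each of them it has one $2$--handle, attached along $\ell_{j,k}$ if $|k|\le n$ and along $\gamma_{j,k}$ otherwise. Its boundary matrix over $\Z$ is the identity, so the determinant $f_n$ over $\Z[\Lambda]$ has augmentation $\pm1$. Now apply Lemma~\ref{lem:duality}.
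\end{proof}

\subsection{Comparing the torsions}

We have no control over $u$ and $u'$, but averaging removes them. The next proof uses Hellinger integrals in the manner of Kakutani \cite{Kakutani}.

\begin{lemma}\label{lem:mu}
The functionals $\mu^J$ and $\mu^K$ are equal.
\end{lemma}

\begin{proof}
Let $e_n$ and $e_n'$ be the non-negative square roots of the functions $D^J_{[-n-c,n+c]}$ and $D^K_{[-n+d,n-d]}$ on $T$. Both are unit vectors in $L^2(T)$.

The element $\tau^J_{[-n-c,n+c]}f_n$ has integer coefficients with sum $\pm a^{2n+2c}$, so their squares sum to at least $a^{2n+2c}$. Put $C=\sup|u|\cdot\sup|u'|$. Lemma~\ref{lem:truncate} and Parseval's identity give
\[
C\int\big|\tau^J_{[-n-c,n+c]}\big|\,\big|\tau^K_{[-n+d,n-d]}\big|\ \ge\ \int\big|\tau^J_{[-n-c,n+c]}f_n\big|^2\ \ge\ a^{2n+2c}.
\]
Hence for all large $n$,
\begin{equation}\label{eq:overlap}
\int e_ne_n'\ \ge\ a^{c+d}/C .
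\end{equation}

Let $\varphi\in\C[\Lambda]$. Let $\varphi^J$ and $\varphi^K$ be the limits given by Lemma~\ref{lem:average} for the two knots, and put $\delta=\varphi^J-\varphi^K$. For fixed $N$ and all large $n$, the triangle and Cauchy--Schwarz inequalities give
\[
\int|\delta|\,e_ne_n'\ \le\ \|A_N\varphi-\varphi^J\|_J+\|A_N\varphi-\varphi^K\|_K .
\]
The right side tends to zero with $N$. Thus $\int|\delta|\,e_ne_n'\to0$ as $n\to\infty$.

Suppose $\delta\neq0$, and choose $I$ with $\delta\in\C[\Lambda^J_I]$. By \eqref{eq:consistent}, for large $n$ the densities $e_n^2$ and $D^J_I$ push forward to the same measure on $\operatorname{Hom}(\Lambda^J_I,S^1)$. So for every $\varepsilon>0$,
\[
\int e_ne_n'\ \le\ \frac1\varepsilon\int|\delta|\,e_ne_n'+\Big(\int_{\{|\delta|\le\varepsilon\}}D^J_I\Big)^{1/2}.
\]
Let $n\to\infty$ and then $\varepsilon\to0$. As the zero set of $\delta$ has measure zero, this contradicts \eqref{eq:overlap}. Therefore $\delta=0$, and $\mu^J(\varphi)=\int\varphi^J=\int\varphi^K=\mu^K(\varphi)$.
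\end{proof}

\begin{lemma}\label{lem:divide}
For each interval $I$ there is an interval $I'$ such that $D^K_I$ divides $D^J_{I'}$ in $\Q[\Lambda]$.
\end{lemma}

\begin{proof}
Choose $I'$ and $I''\supset I$ with $\Lambda^K_I\subset\Lambda^J_{I'}\subset\Lambda^K_{I''}$. For $x\in\Lambda^J_{I'}$, the coefficients of $x$ in $D^J_{I'}$ and $D^K_{I''}$ are $\mu^J(x^{-1})$ and $\mu^K(x^{-1})$. These agree by Lemma~\ref{lem:mu}. By definition, $D^K_{I''}=D^K_I\psi$ for some $\psi\in\Q[\Lambda]$. Hence
\[
D^J_{I'}=D^K_{I''}|\Lambda^J_{I'}=D^K_I\cdot(\psi|\Lambda^J_{I'}).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:acyclic}}

The boundary of $W$ contains an annulus joining a meridian of $J$ to a meridian of $K$. Let $b\subset W_\infty$ be the strip covering it. We may assume that $b$ meets each $F^J_k$ and each $F^K_k$ in one point. For $Z\subset W_\infty$ we write $H_*(Z,b)$ for $H_*(Z,Z\cap b)$.

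Let $\cK$ be the field of fractions of $\Z[\Lambda]$. We show that $\partial$ is invertible over $\cK$, and then that its inverse has no poles.

\medskip
(1) \textit{The map $\partial$ is invertible over $\cK$.}
Every finite principal minor of $\partial$ has augmentation $1$, so $\partial$ is injective over any domain $R\supset\Z[\Lambda]$. For such $R$ there is an exact sequence
\begin{equation}\label{eq:exact}
0\to H_1(X^J_\infty,b;R)\to H_1(W_\infty,b;R)\to\coker(\partial\otimes R)\to0 .
\end{equation}
The middle term is a quotient of $H_1(X^K_\infty,b;R)$, since $(W,X^K)$ has only $2$-- and $3$--handles.

Take $R=\cK$. For either knot the pairs $(M,F_0)$ and $(M,F_1)$ are acyclic over $\cK$, so $H_1(X_\infty,b;\cK)\cong H_1(F_0,b;\cK)$ has dimension $2g$. The cokernel in \eqref{eq:exact} therefore vanishes.

The basis of $C_1$ has finitely many orbits under $t$. So there is an $r$ such that $\partial^{-1}$ changes levels by at most $r$.

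\medskip
(2) \textit{Choice of a valuation.}
Suppose that some entry of $\partial^{-1}$ is not in $\Q[\Lambda]$. Write it as $p/q$, with $p$ and $q$ coprime in a Laurent polynomial ring $\Q[\Lambda^J_I]$ and $q$ not a unit. There is a homomorphism $\xi\colon\Lambda^J_I\to\C^\times$ with $q(\xi)=0\neq p(\xi)$. Extend it to $\Lambda$ by Lemma~\ref{lem:extend}, applied to $J$.

Choose an injective homomorphism $\lambda\colon\Lambda\to(\C,+)$. By linear independence of exponentials, $x\mapsto\xi(x)e^{\lambda(x)z}$ embeds $\Q[\Lambda]$ in $\cO=\C[[z]]$. Let $v$ be the order of vanishing at $z=0$. Then $v(p/q)<0$. Put
\[
m^J=\sum_{k\in\Z}v\big(D^J_{[k,k+1]}\big),\qquad m^K=\sum_{k\in\Z}v\big(D^K_{[k,k+1]}\big).
\]
Lemma~\ref{lem:divide} and the choice of $\xi$ give
\begin{equation}\label{eq:upper}
m^K\le m^J<\infty .
\end{equation}

\medskip
(3) \textit{The numbers $m^J$ and $m^K$ as lengths.}
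From now on coefficients are in $\cO$. Consider either knot, and put $H=H_1(X_\infty,b)$. By \eqref{eq:upper}, both $\tau_{[k,k+1]}$ and $\bar\tau_{[k,k+1]}$ are units of $\cO$ when $|k|$ is large. For such $k$, the inclusions of $F_k$ and $F_{k+1}$ into $M_{[k,k+1]}$ are homology equivalences.

Hence the image $\Phi_-\subset H$ of $H_1(M_{(-\infty,-n]},b)$ is the same for all large $n$, and equals the image of $H_1(F_{-n},b)$. The quotient $H/\Phi_-$ is $H_1(M_{[-n,n]},F_{-n})$, which has length $v(\tau_{[-n,n]})$. Likewise the positive end gives a submodule $\Phi_+$ of colength $v(\bar\tau_{[-n,n]})$. Thus $H$ is finitely generated, and
\begin{equation}\label{eq:length}
m=\len(H/\Phi_-)+\len(H/\Phi_+).
\end{equation}

\medskip
(4) \textit{Comparison of the ends.}
Put $H^W=H_1(W_\infty,b)$ and $Q=\coker(\partial\otimes\cO)$. By \eqref{eq:exact}, we have $H^J\subset H^W$ with quotient $Q$. We claim that the surjection $H^K\to H^W$ maps $\Phi^K_\pm$ into $\Phi^J_\pm$.

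As a quotient of $H^K$, the module $Q$ is finitely generated. So it is generated by the basis elements of $C_1$ with levels in some interval $[-s,s]$. Let $y\in C_1\otimes\cO$ be supported in levels below $-s-2r$. Write $y=y'+\partial w$, with $w\in C_2\otimes\cO$ and with $y'$ supported in $[-s,s]$. Then $w=\partial^{-1}y-\partial^{-1}y'$, and the two terms on the right have disjoint supports. Therefore $\partial^{-1}y\in C_2\otimes\cO$.

Take $2g$ loops generating $\pi_1(F^K_0)$. Homotope them, keeping their base point in $b$, into the union of $X^J_\infty$ and the cores of the $1$--handles. For every large $n$, their translates by $t^{-n}$ generate the image of $\Phi^K_-$. Let $\zeta$ be the cycle given by one such translate, and let $y\in C_1\otimes\cO$ be its part on the $1$--handles.

For large $n$, the previous argument shows that $\partial^{-1}y$ is a $2$--chain with coefficients in $\cO$. Subtracting its full cellular boundary from $\zeta$ leaves a cycle in $X^J_\infty$. Since $\partial^{-1}$ changes levels by at most $r$, this cycle lies below $F^J_{-n+r'}$ for some $r'$ independent of $n$. So $[\zeta]\in\Phi^J_-$ when $n$ is large. The positive end is treated in the same way, and the claim follows.

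\medskip
(5) \textit{Conclusion.}
By (4),
\[
\len(H^K/\Phi^K_\pm)\ \ge\ \len(H^W/\Phi^J_\pm)=\len(H^J/\Phi^J_\pm)+\len Q .
\]
Adding the two inequalities and using \eqref{eq:length} gives $m^K\ge m^J+2\len Q$. So $Q=0$ by \eqref{eq:upper}. Then all entries of $\partial^{-1}$ lie in $\cO$, contradicting $v(p/q)<0$.

Hence $\partial$ is invertible over $\Q[\Lambda]$. Equivalently, the finite square boundary matrix of $(W,X^J)$ is invertible over $\Q[\Gamma]$. So is its conjugate transpose, which is the boundary matrix of $(W,X^K)$. Thus $H_*(\widetilde W,\widetilde X^K;\Q)=0$. \qed

\section{Examples}\label{sec:examples}

Neither hypothesis of Theorem~\ref{thm:main} can be dropped.

\begin{example}
The knot $8_{10}$ is fibered, hence unmixed, and it is a band sum of a trefoil and an unknot \cite[Section~4.2]{BM}. Here the genus rises from $1$ to $3$.
\end{example}

\begin{example}\label{ex:BM}
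Baker and Motegi \cite[Section~4.1]{BM} construct a prime strongly quasipositive band sum $K$ of the trefoil and its $(2,1)$--cable. The connected sum $J$ of these two knots is fibered and satisfies $J<K$, $g(J)=g(K)=g_4(K)$ and $\Delta_J=\Delta_K$. So it is not enough for the smaller knot to be unmixed.
\end{example}

The theorem also covers knots for which the hypothesis of Gordon's lemma fails.

\begin{example}
The two $2$--twisted Whitehead doubles of the right-handed trefoil have genus one and two-dimensional top knot Floer homology \cite{BS}. Their Alexander polynomials have leading coefficient $\pm2$, so they are unmixed. In each case the commutator subgroup contains the trefoil group $P$. Since $[P,[P,P]]=[P,P]\neq1$, it is not transfinitely nilpotent.
\end{example}

\section{Further discussion and questions}\label{sec:questions}

In view of Example~\ref{ex:BM}, a version of Theorem~\ref{thm:main} for all knots must assume more than equality of genera. The natural candidate is the following.

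\begin{question}\label{q:top}
Suppose that $J\le K$, and that $\HFK(J,g(K))$ and $\HFK(K,g(K))$ have the same dimension. Must $J=K$?
\end{question}

Wang \cite{Wang} proved this when $K$ is a band sum of two knots and $J$ is their connected sum. Theorem~\ref{thm:main} proves it for an arbitrary ribbon concordance as soon as either knot is unmixed, because the hypothesis makes the two top terms isomorphic as graded vector spaces.

We have not settled the general case. Our argument detects the Seifert surface complements through the Alexander module, so it gives no information when, for instance, $\Delta_K=1$. An affirmative answer to Question~\ref{q:top} would imply that every descending chain of knots stabilizes.

\begin{footnotesize}
\begin{thebibliography}{99}

\bibitem{AT} T. Abe and K. Tagami. Ribbon concordance and the minimality of tight fibered knots. arXiv:2210.04044.

\bibitem{Agol} I. Agol. Ribbon concordance of knots is a partial ordering. \emph{Commun. Am. Math. Soc.}, 2:374--379, 2022.

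\bibitem{Altman} I. Altman. The sutured Floer polytope and taut depth-one foliations. \emph{Algebr. Geom. Topol.}, 14:1881--1923, 2014.

\bibitem{AFJ} I. Altman, S. Friedl and A. Juh\'asz. Sutured Floer homology, fibrations, and taut depth one foliations. arXiv:1312.0823.

\bibitem{Baker} K. L. Baker. A note on the concordance of fibered knots. \emph{J. Topol.}, 9:1--4, 2016.

\bibitem{BM} K. L. Baker and K. Motegi. Tight fibered knots and band sums. arXiv:1509.00121.

\bibitem{BS} J. A. Baldwin and S. Sivek. Floer homology and non-fibered knot detection. arXiv:2208.03307.

\bibitem{Bon} J. Boninger. Positive knots and ribbon concordance. arXiv:2405.08103.

\bibitem{BG} J. Boninger and J. E. Greene. Special alternating knots are band prime. \emph{Int. Math. Res. Not.}, 2024.

\bibitem{CHS} Z. Cheng, M. Hedden and S. Sarkar. Murasugi sum and extremal knot Floer homology. Preprint, 2022.

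\bibitem{FJR} S. Friedl, A. Juh\'asz and J. Rasmussen. The decategorification of sutured Floer homology. \emph{J. Topol.}, 4:431--478, 2011.

\bibitem{Gabai} D. Gabai. Foliations and the topology of $3$-manifolds. \emph{J. Differential Geom.}, 18:445--503, 1983.

\bibitem{Gilmer} P. M. Gilmer. Ribbon concordance and a partial order on $S$-equivalence classes. \emph{Topology Appl.}, 18:313--324, 1984.

\bibitem{Gordon} C. McA. Gordon. Ribbon concordance of knots in the $3$-sphere. \emph{Math. Ann.}, 257:157--170, 1981.

\bibitem{J1} A. Juh\'asz. Floer homology and surface decompositions. \emph{Geom. Topol.}, 12:299--350, 2008.

\bibitem{J2} A. Juh\'asz. The sutured Floer homology polytope. \emph{Geom. Topol.}, 14:1303--1354, 2010.

\bibitem{Kakutani} S. Kakutani. On equivalence of infinite product measures. \emph{Ann. of Math.}, 49:214--224, 1948.

\bibitem{Kob} T. Kobayashi. Fibered links which are band connected sum of two links. In \emph{Knots 90}, pages 9--23. de Gruyter, 1992.

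\bibitem{MO} C. Manolescu and P. Ozsv\'ath. On the Khovanov and knot Floer homologies of quasi-alternating links. In \emph{Proceedings of G\"okova Geometry-Topology Conference 2007}, pages 60--81, 2008.

\bibitem{M1} K. Miyazaki. Band-sums are ribbon concordant to the connected sum. \emph{Proc. Amer. Math. Soc.}, 126:3401--3406, 1998.

\bibitem{M2} K. Miyazaki. A note on genera of band-connected sums that are fibered. \emph{J. Knot Theory Ramifications}, 27:1871002, 2018.

\bibitem{M3} K. Miyazaki. When is a band-connected sum equal to the connected sum? \emph{Topology Appl.}, 272, 2020.

\bibitem{OSalt} P. Ozsv\'ath and Z. Szab\'o. Heegaard Floer homology and alternating knots. \emph{Geom. Topol.}, 7:225--254, 2003.

\bibitem{OSgenus} P. Ozsv\'ath and Z. Szab\'o. Holomorphic disks and genus bounds. \emph{Geom. Topol.}, 8:311--334, 2004.

\bibitem{R1} L. Rudolph. Quasipositivity as an obstruction to sliceness. \emph{Bull. Amer. Math. Soc.}, 29:51--59, 1993.

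\bibitem{R2} L. Rudolph. Positive links are strongly quasipositive. arXiv:math/9804003.

\bibitem{Stallings} J. Stallings. Homology and central series of groups. \emph{J. Algebra}, 2:170--181, 1965.

\bibitem{Tagami} K. Tagami. Remarks on the minimalities of two-bridge knots in the ribbon concordance poset. \emph{Bull. Belg. Math. Soc. Simon Stevin}, 30, 2023.

\bibitem{Turaev} V. Turaev. \emph{Introduction to combinatorial torsions}. Birkh\"auser, 2001.

\bibitem{Wald} F. Waldhausen. On irreducible $3$-manifolds which are sufficiently large. \emph{Ann. of Math.}, 87:56--88, 1968.

\bibitem{Wang} J. Wang. The cosmetic crossing conjecture for split links. arXiv:2006.01070.

\bibitem{Zemke} I. Zemke. Knot Floer homology obstructs ribbon concordance. \emph{Ann. of Math.}, 190:931--947, 2019.

\end{thebibliography}
\end{footnotesize}

\end{document}
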